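# Decoupling from one averaging lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the decoupling theorems of de la Peña, Montgomery-Smith and Szulga for Banach-space-valued multilinear forms and U-statistics. One argument covers both directions, for rearrangement invariant norms and for tail probabilities. The new step is an identity that writes the undecoupled statistic as a signed sum of $2^k$ averages of copies of the decoupled one. It replaces centering, symmetrization and induction on the order $k$. The same proof gives the later, more general tail theorem of de la Peña and Montgomery-Smith, with explicit constants.

## 1. The theorem

Let $n\ge k\ge2$, write $[n]=\{1,\dots,n\}$, and let $E$ be a real Banach space and $\mathcal S$ a measurable space. For each $k$-tuple $\mathbf i=(i_1,\dots,i_k)$ of **distinct** elements of $[n]$, let $h_{\mathbf i}:\mathcal S^k\to E$ be strongly measurable. For $x^1,\dots,x^k\in\mathcal S^n$ put
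$$
H(x^1,\dots,x^k)=\sum_{\mathbf i}h_{\mathbf i}(x^1_{i_1},\dots,x^k_{i_k}).
$$
Multilinear forms are the case $\mathcal S=\mathbb R$ and $h_{\mathbf i}(y_1,\dots,y_k)=f_{\mathbf i}\,y_1\cdots y_k$, with $f_{\mathbf i}\in E$.

Let $X=(X^r_i)$ be an array of $\mathcal S$-valued random variables, with rows $X^0,\dots,X^k$ and columns indexed by $i\in[n]$. We assume:

> **(Ex)** Permuting the entries of any one column does not change the law of $X$.

This holds if the columns are independent and each is exchangeable. In particular, it holds if the rows are independent copies of a sequence of independent variables.

The undecoupled, decoupled and symmetrized decoupled statistics are
$$
U=H(X^1,\dots,X^1),\qquad D=H(X^1,\dots,X^k),\qquad
\widehat D=\frac1{k!}\sum_{\sigma}H(X^{\sigma(1)},\dots,X^{\sigma(k)}),
$$
where $\sigma$ runs over the permutations of $[k]$. Thus $\widehat D$ is the decoupled statistic of the symmetrized kernels, and $\widehat D=D$ for a symmetric family of kernels.

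Let $L$ be a rearrangement invariant (r.i.) Banach space of random variables, such as $L^p$ with $1\le p\le\infty$. Its norm is monotone and depends only on the law. For an $E$-valued variable $V$, write $\|V\|_L$ for the $L$-norm of $\|V\|$, with value $\infty$ if $\|V\|\notin L$. Put
$$
A_k=(2k-1)^k,\qquad B_k=\frac1{k!}\sum_{r=1}^k\binom kr r^k,\qquad C_k=4(32k)^k .
$$

**Theorem.** *Assume (Ex). For every $t\ge0$,*
$$
\|U\|_L\le A_k\|D\|_L,\qquad \mathbb P(\|U\|\ge A_kt)\le C_k\,\mathbb P(\|D\|\ge t),\tag{A}
$$
$$
\|\widehat D\|_L\le B_k\|U\|_L,\qquad \mathbb P(\|\widehat D\|\ge B_kt)\le C_k\,\mathbb P(\|U\|\ge t).\tag{B}
$$
*For (B), row $0$ may be omitted from the array.*

*Suppose further that all entries of $X$ are independent, and that each $h_{\mathbf i}(X^1_{i_1},\dots,X^1_{i_k})$ is integrable and has mean zero in each variable separately. Then*
$$
\|U\|_L\le k^k\|D\|_L.\tag{C}
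$$

Part (C) covers multilinear forms in independent centered variables. Only for (C) do we use that conditional expectations are contractions on $L$, which is the standing property (1.4) of r.i. spaces in [1].

## 2. Previous results and what is new

**Previous results.** Decoupling for multilinear forms goes back to McConnell and Taqqu [7]. For symmetric variables, Kwapień [5] obtained the constants $k^k$ and $k^k/k!$ in the two directions. De la Peña [3] proved decoupling for convex functions of U-statistics. In the standard account [4, Theorem 3.1.1], the constant in direction (A) is $2^k\prod_{j=2}^k(j^j-1)$.

De la Peña, Montgomery-Smith and Szulga [1] name three main results.

- Their Theorem 2.1 gives the norm inequalities (A), (B) and (C) for multilinear forms. Its proof yields the constants $\sum_r\binom kr(2r)^r$, $B_k$ and $k^k$.
- Their Theorem 2.3 extends the norm inequalities to U-statistics.
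- Their Theorem 3.8 gives the tail inequalities for multilinear forms, assuming symmetric variables in direction (A).

The theorem above contains all three. Indeed, $A_k<(2k)^k\le\sum_r\binom kr(2r)^r$. Also $A_k,B_k\le C_k$, so $C_k$ serves as the single constant in their tail inequalities. Two phrases in [1], "interchangeable" and "$B_k\sim k^k/k!$", must be read as they are used in the proofs there. The appendix shows that the stronger literal readings are false.

De la Peña and Montgomery-Smith [2] then proved both tail inequalities for U-statistics with independent copies, without symmetry of the variables; see also [4, Theorem 3.4.1]. That result is also contained in the theorem.

**Previous proofs.** For moments of centered multilinear forms there is already a short proof by random partitions; see [8] for $k=2$ and [9, Section 3] for all $k$. It relies on centering and Jensen's inequality, and it does not give tails. For the full statement, the simplest proofs I know are the following.

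| Statement | Ingredients of the earlier proof |
|---|---|
| Norms, (A), in [1] | A centering inequality, a decomposition by degree, conditional expectations in each degree, and discrete approximation to reach U-statistics |
| Tails, (A), in [2] | A symmetrization-type inequality for two i.i.d. vectors, random swaps of two copies, a probability bound for Rademacher chaos, and induction on $k$ applied conditionally to $2^k-2$ mixed statistics |
| Tails, (B), in [2] | Polarization and a second probability bound, derived from hypercontractivity together with the two-sided moment decoupling theorem of [3] |

The tail proof in [1] goes through a moment-to-tail transfer theorem, contraction and comparison inequalities, and an inequality from [6].

**What is new.** Identity (4) below proves direction (A) in one step, for all $k$, for norms and tails together. It also lets both directions follow from a single lemma. Of the ingredients in the table, only random swaps, polarization and one elementary probability bound remain, and all are proved here. As by-products, (A) needs only (Ex) rather than independent rows, and its constant is smaller than the one in [1].

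**What is borrowed.** Random swaps and random selection among copies are used in [2]. Our derivation of (B) from Lemma 2 is the polarization argument of [1, 2], with the formula of Mazur and Orlicz [10]. Lemma 1 is known; compare [6, Section 6.9] and [12, Theorem 10.23]. We prove it by the usual induction for Bonami's inequality [11], [12, Section 9.1], followed by the norming-functional argument of [6] and [2, Proposition 1].

## 3. The proof

### 3.1. A function of low degree often reaches its mean

A function on $[m]^n$ has *degree at most $d$* if it is a sum of functions that each depend on at most $d$ coordinates. We write $\mathbb E_c$ and $\mathbb P_c$ for the mean and the probability when $c\in[m]^n$ is uniform.

**Lemma 1.** *If $G:[m]^n\to E$ has degree at most $d$, then*
$$
\mathbb P_c\big(\|G\|\ge\|\mathbb E_cG\|\big)\ge\frac1{4(16m)^d}.
$$

*Proof.* Put $K=16m$ and drop the subscript $c$. We first show that every real function $g$ of degree at most $d$ satisfies
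$$
\mathbb Eg^4\le K^d(\mathbb Eg^2)^2.\tag{1}
$$
We use induction on $n$, for all $d$ at once. If $n=0$ or $d=0$, then $g$ is constant and (1) holds.

Otherwise write $g=a+b$, where $a$ is the mean of $g$ over the last coordinate. Put $\alpha=\mathbb Ea^2$ and $\beta=\mathbb Eb^2$. On $[m]^{n-1}$, the function $a$ has degree at most $d$. Each section $b_s=b(\cdot,s)$ has degree at most $d-1$, because the terms of $g$ not involving the last coordinate cancel in $b$. By induction,
$$
\mathbb Ea^4\le K^d\alpha^2,\qquad
\mathbb Eb^4\le\frac{K^{d-1}}m\sum_{s=1}^m(\mathbb Eb_s^2)^2\le\frac{K^{d-1}}m(m\beta)^2=\frac{K^d\beta^2}{16}.
$$
We have $\mathbb Eab=\mathbb Ea^3b=0$ and $4ab^3\le2a^2b^2+2b^4$. With Cauchy–Schwarz, this gives
$$
\mathbb Eg^4\le\mathbb Ea^4+8\,\mathbb Ea^2b^2+3\,\mathbb Eb^4
\le K^d\big(\alpha^2+2\alpha\beta+\tfrac3{16}\beta^2\big)\le K^d(\alpha+\beta)^2 .
$$
Since $\alpha+\beta=\mathbb Eg^2$, this proves (1).

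By Hahn–Banach, choose $\varphi\in E^*$ with $\|\varphi\|\le1$ and $\varphi(\mathbb EG)=\|\mathbb EG\|$. The function $g=\varphi(G)-\|\mathbb EG\|$ has mean zero and degree at most $d$, and $g\ge0$ implies $\|G\|\ge\|\mathbb EG\|$. If $g\equiv0$ we are done. Otherwise rescale $g$ so that $\mathbb Eg^2=1$. Hölder's inequality, (1) and Cauchy–Schwarz give
$$
1=(\mathbb Eg^2)^3\le\mathbb Eg^4\,(\mathbb E|g|)^2\le K^d\big(2\,\mathbb E\,g\mathbf 1_{\{g\ge0\}}\big)^2\le4K^d\,\mathbb P(g\ge0).\qquad\blacksquare
$$

### 3.2. The averaging lemma

Let $(e_r)$ be the standard basis of the real vector space with one coordinate for each row of $X$. Define a random $k$-linear map $T$ on this space by
$$
T(e_{r_1},\dots,e_{r_k})=H(X^{r_1},\dots,X^{r_k}).
$$
No linearity of the kernels is needed for this definition.

For $E$-valued random variables, write $V\prec W$ if
$$
\|V\|_L\le\|W\|_L\quad\text{and}\quad\mathbb P(\|V\|\ge t)\le4(16k)^k\,\mathbb P(\|W\|\ge t)\ \text{ for all }t\ge0 .
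$$

**Lemma 2.** *Let $\tau_1,\dots,\tau_m$ be permutations of the row indices, where $1\le m\le k$. Let $r_1,\dots,r_k$ be row indices, not necessarily distinct, and put $p_j=\frac1m\sum_{s=1}^me_{\tau_s(r_j)}$. Then*
$$
T(p_1,\dots,p_k)\prec T(e_{r_1},\dots,e_{r_k}).
$$

*Proof.* Call the left side $V$ and the right side $W$. For $c\in[m]^n$, permute each column $i$ by $\tau_{c(i)}$ and recompute $W$:
$$
W_c=\sum_{\mathbf i}h_{\mathbf i}\Big(X_{i_1}^{\tau_{c(i_1)}(r_1)},\dots,X_{i_k}^{\tau_{c(i_k)}(r_k)}\Big).
$$
By (Ex), each $W_c$ has the law of $W$. In each summand the indices $i_1,\dots,i_k$ are distinct, so $c(i_1),\dots,c(i_k)$ are independent under $\mathbb P_c$. Hence, for every value of $X$,
$$
\mathbb E_cW_c=m^{-k}\sum_{s_1,\dots,s_k\in[m]}H\big(X^{\tau_{s_1}(r_1)},\dots,X^{\tau_{s_k}(r_k)}\big)=V.\tag{2}
$$
This is a finite average, so the triangle inequality gives $\|V\|_L\le\|W\|_L$.

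For every value of $X$, the function $c\mapsto W_c$ has degree at most $k$. By (2) and Lemma 1,
$$
\mathbf 1_{\{\|V\|\ge t\}}\le4(16k)^k\;\mathbb E_c\mathbf 1_{\{\|W_c\|\ge t\}}.
$$
Take the expectation over $X$. $\blacksquare$

Now suppose that $Y=\sum_S\lambda_SV_S$ is a sum of at most $2^k$ terms, with real constants $\lambda_S$ and every $V_S\prec W$. Let $\Lambda=\sum_S|\lambda_S|>0$. If $\|Y\|\ge\Lambda t$, then some $\|V_S\|\ge t$. The triangle inequality and the union bound therefore give
$$
\|Y\|_L\le\Lambda\|W\|_L,\qquad\mathbb P(\|Y\|\ge\Lambda t)\le C_k\,\mathbb P(\|W\|\ge t).\tag{3}
$$
It remains to write down one such sum for each direction.

### 3.3. Proof of (A)

For $j\in[k]$ put $u_j=\frac1ke_0+\frac{k-1}ke_j$, so that
$$
e_0=k\,u_j-(k-1)\,e_j .
$$
Substitute this in the $j$-th argument of $T(e_0,\dots,e_0)$, for every $j$, and expand:
$$
\boxed{\;T(e_0,\dots,e_0)=\sum_{S\subseteq[k]}k^{|S|}(1-k)^{k-|S|}\,V_S\;}\tag{4}
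$$
Here $V_S=T(p_1,\dots,p_k)$, with $p_j=u_j$ for $j\in S$ and $p_j=e_j$ for $j\notin S$.

Fix $S$ and apply Lemma 2 with $m=k$ and $r_j=j$. Take $\tau_s$ to be the transposition $(0\ s)$ if $s\in S$, and the identity otherwise. For $j\in[k]$ we have $\tau_s(j)=0$ if $s=j\in S$, and $\tau_s(j)=j$ in all other cases. So the lemma produces exactly the vectors $p_j$ above, and $V_S\prec D$.

The left side of (4) has the law of $U$. The absolute values of the coefficients sum to $(k+(k-1))^k=A_k$. Now (3) gives (A). $\blacksquare$

### 3.4. Proof of (B)

For nonempty $S\subseteq[k]$ put $v_S=\frac1{|S|}\sum_{s\in S}e_s$. Then
$$
\widehat D=\frac1{k!}\sum_{\emptyset\ne S\subseteq[k]}(-1)^{k-|S|}\,|S|^k\;T(v_S,\dots,v_S).\tag{5}
$$
Indeed, the coefficient of $T(e_{r_1},\dots,e_{r_k})$ in the sum is $\sum_{S\supseteq\{r_1,\dots,r_k\}}(-1)^{k-|S|}$. This equals $1$ if $\{r_1,\dots,r_k\}=[k]$, and $0$ otherwise.

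Apply Lemma 2 with $r_1=\dots=r_k=1$ and the $|S|$ permutations $(1\ s)$, $s\in S$, where $(1\ 1)$ is the identity. It gives $T(v_S,\dots,v_S)\prec U$. The absolute values of the coefficients in (5) sum to $B_k$, so (3) gives (B). Row $0$ was not used. $\blacksquare$

### 3.5. Proof of (C)

The term $S=[k]$ of (4) is
$$
k^kV_{[k]}=T\big(e_0+(k-1)e_1,\ \dots,\ e_0+(k-1)e_k\big).
$$
Expand the right side. Every term except $T(e_0,\dots,e_0)$ contains some row $X^j$ with $j\ge1$ in exactly one argument, so it vanishes when that row is integrated out. Thus
$$
T(e_0,\dots,e_0)=k^k\,\mathbb E[V_{[k]}\mid X^0],
$$
and $\|U\|_L\le k^k\|V_{[k]}\|_L\le k^k\|D\|_L$. This completes the proof of the theorem. $\blacksquare$

**Remark.** Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. Applying Jensen's inequality to (2), (4) and (5) also gives
$$
\mathbb E\Phi(\|U\|)\le\mathbb E\Phi(A_k\|D\|),\qquad\mathbb E\Phi(\|\widehat D\|)\le\mathbb E\Phi(B_k\|U\|).
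$$

## Appendix. Two phrases in the statement of [1]

This appendix is not used in the proof. It justifies the reading of [1] adopted in Section 2.

### "Interchangeable"

Direction (B) in [1] is stated for interchangeable rows, each consisting of independent variables. The proof of formula (2.1) there also uses independence between different columns. Interchangeable rows with independent columns satisfy (Ex).

Without an assumption linking the columns, (B) is false. Let $\varepsilon$ be a sequence of $2N$ independent random signs. Let $\varepsilon'$ be obtained by exchanging its coordinates $2l-1$ and $2l$ for every $l$. Let each row be $\varepsilon$ or $\varepsilon'$, according to independent fair coins. The rows are then interchangeable, and each consists of independent signs.

Take $H(x,y)=\sum_{l\le N}x_{2l-1}y_{2l}$. Then $\mathbb EU^2=N$, whereas $\widehat D=N$ with probability at least $1/2$. As $N\to\infty$, both the $L^2$ inequality and the tail inequality fail for any fixed constants.

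### "$B_k\sim k^k/k!$"

The last display in the proof of Theorem 2.1 of [1] defines the constant to be exactly our $B_k$. The statement describes it as $\sim k^k/k!$. No valid constant has that order, even up to a bounded factor.

**Proposition.** *Let $k$ be even. Suppose that $\mathbb E\|\widehat D\|\le B\,\mathbb E\|U\|$ for all Banach-space-valued multilinear forms of order $k$ in i.i.d. Bernoulli variables. Then $B\ge(3/2)^{k/2}\,k^k/k!$. In particular, $B_2=3$ is optimal.*

The example exploits the extra cost of polarizing with positive vectors only, a phenomenon studied by Janson [13].

*Proof.* Let $k=2\ell$, and write
$$
q(t)=\prod_{l=1}^{\ell}\big(t_{2l-1}^2-6t_{2l-1}t_{2l}+t_{2l}^2\big)=\sum_{b\in[k]^k}w(b)\,t_{b_1}\cdots t_{b_k}
$$
with $w$ symmetric. Comparing coefficients of $t_1\cdots t_k$ gives $|w(1,\dots,k)|=6^\ell/k!$. For $x,y\ge0$ we have $|x^2-6xy+y^2|\le(x+y)^2$. By the arithmetic–geometric mean inequality,
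$$
|q(t)|\le\big((t_1+\dots+t_k)/\ell\big)^k\qquad\text{for }t\in[0,\infty)^k.
$$

Take $E=\ell^\infty([k]^n)$ and $f_{\mathbf i}(\chi)=w(\chi_{i_1},\dots,\chi_{i_k})$ for $\chi\in[k]^n$. Let the $X_i^r$ be independent $\{0,1\}$-valued variables with mean $\lambda/n$, where $\lambda=n^{1/4}$, and let $N_r=\sum_iX_i^r$. As $n\to\infty$, we have $N_r/\lambda\to1$ in probability and $\mathbb EN_r^j\sim\lambda^j$ for each fixed $j$.

If repeated indices were allowed, $U(\chi)$ would equal $q(t)$ with $t_j=\#\{i:X_i^1=1,\ \chi_i=j\}$. The tuples with a repeated index contribute $O_k(N_1^{k-1})$, uniformly in $\chi$. Hence
$$
\mathbb E\|U\|\le(1+o(1))(\lambda/\ell)^k .
$$

With probability at least $1-k^2\lambda^2/n=1-o(1)$, the rows $X^1,\dots,X^k$ have disjoint supports. On that event, choose $\chi$ equal to $r$ on the support of $X^r$, for each $r\in[k]$. Then $\widehat D(\chi)=w(1,\dots,k)N_1\cdots N_k$. Therefore
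$$
\mathbb E\|\widehat D\|\ge(1-o(1))\,6^\ell\lambda^k/k! .
$$
Letting $n\to\infty$ gives $B\ge6^\ell\ell^k/k!=(3/2)^{k/2}k^k/k!$. $\blacksquare$
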